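\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\diag{\mathop{\rm diag}\nolimits}
\def\cA{{\cal A}}
\def\cH{{\cal H}}
\def\cD{{\cal D}}
\def\cM{{\cal M}}
\begin{document}

\centerline{\Large\bf A Spectral Model On $SU(2)_L\times SU(2)_R\times U(1)\times SU(3)$}
\medskip
\centerline{\Large\bf With Spontaneous Parity Breaking}
\vspace{6ex}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{Abstract}
{\it We derive the left-right model with one bidoublet and two doublet Higgs
fields from the spectral action of a real spectral triple that obeys the first
order condition. We prove that its classical global minimum can break parity and
leave only colour and electric charge unbroken, with any prescribed fermion mass
ratios and mixings, any sufficiently small $m_W/m_{W_R}$, and no massless
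physical scalar. The breaking is caused by sixteen heavy fermions which carry the
regular representation of $Z_2\oplus Z_2$. Four of them form a bidoublet, and we
show that such a multiplet is necessary. The same fermions fix
$\sin^2\theta_W=1/3$ and $g_3^2=4g_2^2/3$ at the cutoff.}

\section{Introduction}

In 1994 Chen, Guo and Teng \cite{cgt} interpreted the Higgs fields
$\Delta_L,\Delta_R,\Phi$ of the doublet left-right model \cite{sm,senj} as gauge
fields along the three directions of the discrete group $Z_2\oplus Z_2$. Their
construction uses a matrix arrangement adopted as a hypothesis and six
normalization constants inserted by hand. Thus the inequality between quartic
couplings that decides whether parity breaks is an input. Their single Yukawa term
also makes the up and down mass matrices proportional. Other left-right models on
discrete spaces can be found in \cite{cff,oku,ksmn}.

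In the more rigid setting of spectral triples the scalar fields and their
potential are computed from the fermions and their Dirac operator. Here the known
results on parity are negative. Iochum and Sch\"ucker \cite{is} looked for a
Connes--Lott model with spontaneous parity breaking and found that parity survived
in their example. Girelli \cite{gir} proved that it survives, also with the
spectral action, in a class of models where each fermion is charged under exactly
one of the left and right groups and the vacuum is a Hermitian mass matrix joining
the two kinds. He concluded that parity violation in non-commutative geometry has
to be explicit. Chamseddine, Connes and van Suijlekom \cite{ps1,ps2} later obtained
Pati--Salam models by giving up the first order condition. In their left-right
symmetric version the asymmetric vacuum is assumed, and Karimi \cite{kar} has
argued that the spectral Pati--Salam potential has no suitable Standard Model
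vacuum. We know of no parity symmetric spectral triple whose action has been shown
to select such a vacuum.

In this paper we give one, with the first order condition intact and with exactly
the Higgs fields of \cite{cgt}. The group $Z_2\oplus Z_2$ now enters as the centre
of $SU(2)_L\times SU(2)_R$, rather than as its fourth homotopy group, and the
essential step is to put fermions in all four of its sectors. This takes us outside
the hypotheses of \cite{gir}. In section two we bound the quartic couplings of every
triple with this type of Higgs field and show that a fermion bidoublet is needed
(result I). In section three we construct the model and compute its Lagrangian. In
section four we show that its ground state conserves electric charge for all
couplings (result II), and we obtain the parity breaking vacuum with prescribed
masses (result III). Section five discusses the coupling relations and the
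limitations. All statements about vacua are at tree level.

\section{Dirac Operators and $Z_2\oplus Z_2$}

We take the real algebra
\be
\cA={\mathbb H}_L\oplus{\mathbb H}_R\oplus{\mathbb C}\oplus M_3({\mathbb C}),
\qquad a=(p_L,p_R,\lambda,n),
\ee
with central projections $P_L,P_R,P_C,P_3$. For a $2\times2$ matrix put
$\tilde p=\tau_2\bar p\tau_2$. The quaternions are the matrices with $\tilde p=p$.
A finite real spectral triple of KO-dimension six \cite{bar,ccm} consists of a
finite dimensional unital $*$-representation $\cH$ of $\cA$, a grading $\gamma$
commuting with $\cA$, a Hermitian operator $D$ and an antiunitary $J$, such that
\be\label{ax}
\begin{array}{c}
J^2=1,\qquad JD=DJ,\qquad J\gamma=-\gamma J,\qquad D\gamma=-\gamma D,\\[3pt]
{}[a,Ja'J]=0,\qquad [[D,a],Ja'J]=0\qquad (a,a'\in\cA).
\end{array}
\ee
The last equation is the first order condition.

Label the irreducible representations $a\mapsto a^{(i)}$ by
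$i=L,R,1,\bar1,3,\bar3$, with dimensions $n_i$. Then $\cH$ is a sum of multiplets
$(i,j)$ of $n_i\times n_j$ matrices $\xi$ \cite{kra,pas}, with
\be
a\xi=a^{(i)}\xi,\qquad JaJ\,\xi=\xi\,a^{(j)\dagger},\qquad J\xi=\xi^\dagger\in(j,i).
\ee
The left-handed Weyl fermions span the subspace $\cH^+$ where $\gamma=1$. A unitary
$u\in\cA$ acts as $uJuJ$. As usual the gauge algebra is restricted by the
unimodularity condition $\Tr_\cH a=0$.

The one-forms $\Omega^1$ are the sums of terms $a[D,a']$. The scalar fields are the
fluctuations $\cD=D+\omega+J\omega J$ with $\omega=\omega^\dagger\in\Omega^1$. On
the product of the triple with a flat four-manifold, the terms of the spectral
action that do not decay with the cutoff $\Lambda$ give, up to a constant, the
Euclidean Lagrangian \cite{cc,dvs}
\be\label{sa}
{\cal L}=\frac{f_0}{8\pi^2}\Big[\frac13\Tr F_{\mu\nu}F_{\mu\nu}
+\Tr(\nabla_\mu\cD)^2+V\Big],\qquad V=\Tr(\cD^2-m^2)^2 .
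\ee
Here $F_{\mu\nu}$ is the Hermitian field strength acting on $\cH$, and
$m^2=2f_2\Lambda^2/f_0$, where $f_0,f_2>0$ are moments of the cutoff function. We
call a minimum of $V$ {\it nondegenerate} if its Hessian vanishes only along the
gauge orbit, so that all physical scalars are massive.

A {\it parity} is a unitary involution $U$ of $\cH$ that commutes with $D$ and $J$,
anticommutes with $\gamma$, and satisfies
$U(p_L,p_R,\lambda,n)U=(p_R,p_L,\lambda,n)$. Together with a space reflection it is
a symmetry of the action.

We say that a triple is of {\it doublet type} if $P_i\Omega^1P_j=0$ unless $i,j$ are
distinct members of $\{L,R,C\}$. This allows any number of Higgs doublets and
bidoublets. For such a triple put
\be
D_1=\sum_{i\ne j}P_iDP_j=\sum_{i\ne j}P_i[D,P_j]\in\Omega^1,
\qquad D_0=D-D_1-JD_1J .
\ee
We have $[D-D_1,a]=\sum_iP_i[D,a]P_i=0$, and $JD_1J$ commutes with $\cA$ by
(\ref{ax}). So $D_0$ commutes with $\cA$, with $J$ and with $U$. It holds the gauge
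invariant fermion masses. The fluctuated operators are exactly
\be
\cD=D_0+X_1+X_2+X_3,\qquad X_k=\omega_k+J\omega_kJ,
\ee
where $\omega_1,\omega_2,\omega_3$ are arbitrary Hermitian one-forms joining $L$ to
$C$, $R$ to $C$ and $L$ to $R$ respectively.

Let $r_1,r_2$ be the actions on $\cH$ of $-1\in SU(2)_L$ and $-1\in SU(2)_R$. They
generate $Z_2\oplus Z_2$ and split $\cH$ into four sectors $\cH_{\pm\pm}$. The
operator $X_1$ flips the first sign, $X_2$ the second and $X_3$ both. These play the
role of the three directions of \cite{cgt}. The sector $\cH_{--}$ consists of the
multiplets $(L,R)$ and $(R,L)$, that is, of the fermion bidoublets.

A configuration that preserves $SU(2)_L$ and breaks $SU(2)_R$ has the form
$D_0+X_2$ with $X_2\neq0$. Let $X_1=UX_2U$ be its mirror image. Conjugation by
$r_1$, $r_2$ and $U$ shows that $V(D_0+sX_1+tX_2)$ is even in $s$, even in $t$ and
symmetric. Therefore
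\be\label{st}
V={\rm const}-\mu^2(s^2+t^2)+\rho_1(s^4+t^4)+\rho_3s^2t^2 ,
\ee
\be
\rho_1=\Tr X_1^4=\Tr X_2^4>0,\qquad \rho_3=4\Tr X_1^2X_2^2+2\Tr(X_1X_2)^2 .
\ee
On the circle $s^2+t^2=1$ we have $V={\rm const}+(\rho_3-2\rho_1)s^2t^2$, and this
circle leaves $D_0+X_2$ in the direction $X_1$, which is not a gauge direction. So a
nondegenerate minimum needs $\rho_3>2\rho_1$, the classical criterion of \cite{sm}.

Suppose that $\cH_{--}=0$. Then $X_1$ acts only between $\cH_{++}$ and $\cH_{-+}$,
and $X_2$ only between $\cH_{++}$ and $\cH_{+-}$. Hence $X_1X_2X_1=0$, and exactly
half of each trace $\Tr X_k^4$ comes from $\cH_{++}$. With $P$ the projection on
$\cH_{++}$ and $\|X\|^2=\Tr X^\dagger X$, we get
\be
2\rho_1-\rho_3=2\,\|P(X_1^2-X_2^2)\|^2\ge0 .
\ee
With no assumption on $\cH_{--}$, expanding the norms gives
\be
6\rho_1-\rho_3=3\,\|X_1^2-X_2^2\|^2+\|[X_1,X_2]\|^2\ge0 .
\ee
If this vanishes, $X_1$ and $X_2$ have the same range $\cH'$. It is invariant under
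$\gamma$ and $J$. It is also invariant under both $SU(2)$ groups, because $X_1$
commutes with $SU(2)_R$ and $X_2$ with $SU(2)_L$. Both operators are invertible on
$\cH'$ and together they permute its four sectors transitively. The sectors
therefore have equal dimension, and by $J$ half of each lies in $\cH^+$. One of them
consists of bidoublets, so $\dim(\cH'\cap\cH^+)$ is a multiple of $16$. We have
proved the following.

\noindent{\bf I.} {\it In a parity symmetric triple of doublet type without fermion
bidoublets, $\rho_3\le2\rho_1$, and no nondegenerate minimum of $V$ breaks $SU(2)_R$
while preserving $SU(2)_L$. With bidoublets, $\rho_3\le6\rho_1$. Equality requires
at least sixteen Weyl fermions, equally distributed over the four sectors of
$Z_2\oplus Z_2$.}

\section{Gauge Theory}

We now choose $\cH^+$. It contains three generations of quarks and leptons,
\be
\psi\in 3\,[(L,3)\oplus(L,1)],\qquad \psi^c\in3\,[(3,R)\oplus(1,R)],
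\ee
written as a $2\times12$ and a $12\times2$ matrix. It also contains four $2\times2$
matrices, one in each sector. With indices $\alpha,\beta\in\{1,\bar1\}$ they are
\be\label{new}
S_{\beta\alpha}\in(\beta,\alpha),\qquad E_\beta\in(L,\beta),\qquad
E^c_\alpha\in(\alpha,R),\qquad \Xi\in(R,L),
\ee
where $E_\beta$ are the columns of $E$ and $E^c_\alpha$ are the rows of $E^c$. We
set $\cH=\cH^+\oplus J\cH^+$.

A multiplet $(i,j)$ and its $J$-image contribute $n_j\tr a^{(i)}+n_i\tr a^{(j)}$ to
$\Tr_\cH a$. For anti-Hermitian $a$ the multiplets (\ref{new}) contribute zero,
since $1$ and $\bar1$ occur equally often. Unimodularity thus reads
$12(\lambda+\tr n)=0$. It leaves $SU(2)_L\times SU(2)_R\times U(1)\times SU(3)$, and
the $U(1)$ charge is $B-L$. The new fermions are colourless, with quantum numbers
\be\label{charges}
\begin{array}{ll}
S:\ 2\times(1,1,0)+(1,1,2)+(1,1,-2),\quad & E:\ (2,1,-1)+(2,1,1),\\[3pt]
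\Xi:\ (2,2,0), & E^c:\ (1,2,1)+(1,2,-1).
\end{array}
\ee
This is a real representation with four doublets of each $SU(2)$, so it adds no
anomaly. The electric charges $Q=T_{3L}+T_{3R}+\frac12(B-L)$ are $0$ and $\pm1$.

For the Higgs fields we take a complex $2\times2$ matrix $\Phi$ and two doublets
$\Delta_{L,R}=(\chi^+_{L,R},\chi^0_{L,R})^T$. We write the doublets as quaternions
$q_{L,R}=(i\tau_2\bar\Delta_{L,R},\ \Delta_{L,R})$, with columns labelled by
$1,\bar1$. The Yukawa terms are
\be\label{yuk}
\begin{split}
\cM={}&\tr\psi^c(\Phi^\dagger\psi\,\Gamma+\tilde\Phi^\dagger\psi\,\tilde\Gamma)
+E^c_1\Phi^\dagger E_1\\
&+\sum_{\alpha,\beta}y_{\alpha\beta}S_{\beta\alpha}(q_L^\dagger E+E^cq_R)_{\alpha\beta}
+z\tr\Xi\,(Eq_R^\dagger+q_LE^c).
\end{split}
\ee
Here $\Gamma,\tilde\Gamma$ are Hermitian $12\times12$ {\it flavour matrices}, by
which we mean matrices of the form $(\Gamma_q\otimes1_3)\oplus\Gamma_l$ with
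$3\times3$ blocks $\Gamma_q,\Gamma_l$. The other couplings are
\be
y_{11}=y_{\bar1\bar1}=y_0,\qquad y_{1\bar1}=y_{\bar11}=y_1,\qquad
0<y_0<y_1,\qquad z>0 .
\ee

Let us check that (\ref{yuk}) comes from a spectral triple. By cyclicity of the
trace, $\cM$ is a sum of terms $\tr(\eta X\xi)$ with $\xi\in(i,j)$, $\eta\in(j,k)$
and $X$ a Higgs matrix times a coupling. For instance the first $z$ term is
$z\sum_\beta\tr(E_\beta\,q_{R\beta}^\dagger\,\Xi)$. To each term associate the map
$\xi\mapsto X\xi$, with values in the multiplet $(k,j)$ that contains $J\eta$. Let
$T:\cH^+\to J\cH^+$ be the sum of these maps, extended by zero, and put
\be
D_1=T+T^\dagger,\qquad \cD(\Phi,q_L,q_R)=D_1+JD_1J .
\ee
Then $\frac12\langle J\Psi,\cD\Psi\rangle=\cM$ for $\Psi\in\cH^+$. The operator
$\cD$ is Hermitian, anticommutes with $\gamma$ and commutes with $J$. Since $D_1$
commutes with right multiplications and $JD_1J$ with left multiplications, the first
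order condition holds.

We choose $D$ to be $\cD$ at $\Phi=m\diag(1,0)$, $q_L=q_R=m1_2$. The operator $D_1$
has only the blocks $L$--$R$, $L$--$C$, $R$--$C$ and their adjoints. So the triple
is of doublet type, and $\Omega^1$ is the bimodule generated by these blocks. Left
and right multiplication by $\cA$ changes them by
\be
\Phi\to p_L\Phi\,p_R,\qquad q_{L,R}\to p_{L,R}\,q_{L,R}\diag(\lambda,\bar\lambda),
\ee
where we used $\widetilde{p_L\Phi p_R}=p_L\tilde\Phi p_R$. The matrices
$p_L\diag(1,0)p_R$ span $M_2({\mathbb C})$ over the reals. Hence the fluctuations of
$D$ are exactly the operators $\cD(\Phi,q_L,q_R)$ with arbitrary arguments. The
scalar content is $(2,2,0)+(2,1,1)+(1,2,1)$, as in \cite{cgt}.

Next consider the antiunitary involution $\Pi$ of $\cH^+$ given by
\be
\psi\leftrightarrow\psi^{c\dagger},\qquad E\leftrightarrow E^{c\dagger},\qquad
S\to S^\dagger,\qquad \Xi\to\Xi^\dagger .
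\ee
Combined with $\Phi\to\Phi^\dagger$ and $q_L\leftrightarrow q_R$, it turns
(\ref{yuk}) into its complex conjugate. Put $U=J\Pi$ on $\cH^+$ and $U=\Pi J$ on
$J\cH^+$. This is a unitary involution that exchanges the labels $L$ and $R$,
commutes with $J$ and anticommutes with $\gamma$. It satisfies
\be
U\cD(\Phi,q_L,q_R)U=\cD(\Phi^\dagger,q_R,q_L).
\ee
In particular $UDU=D$, so $U$ is a parity.

We turn to the potential. Write $\cM=\frac12\Psi^TM\Psi$ with $M$ symmetric, so that
$V=2\Tr(M^\dagger M-m^2)^2$. Put $V=4W$ and
\be
x_L=|\Delta_L|^2,\quad x_R=|\Delta_R|^2,\quad x=x_L+x_R,\quad
\Phi_\Gamma=\Phi\otimes\Gamma+\tilde\Phi\otimes\tilde\Gamma .
\ee
The three generations contribute $\tr(\Phi_\Gamma^\dagger\Phi_\Gamma-m^2)^2$ to $W$.
On the new fermions, ordered as $(E,E^c;S,\Xi)$,
\be\label{block}
M=\begin{pmatrix}G&K^T\\K&0\end{pmatrix}.
\ee
The symmetric $8\times8$ matrix $G$ comes from $E^c_1\Phi^\dagger E_1$, and $K$ comes
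from the second line of (\ref{yuk}). Using $G^T=G$, this block contributes
\be\label{w1}
\Tr(K^\dagger K-m^2)^2+2\Tr(G^\dagger GK^\dagger K)
+\tr(\Phi^\dagger\Phi)^2-2m^2\|\Phi\|^2 .
\ee

To compute the first term we may use the gauge $q_L=\sqrt{x_L}\,1_2$,
$q_R=\sqrt{x_R}\,1_2$. Then $K$ splits into four blocks
\be\label{Kblock}
\begin{pmatrix}y_{\alpha\beta}\sqrt{x_L}&y_{\alpha\beta}\sqrt{x_R}\\
z\sqrt{x_R}&z\sqrt{x_L}\end{pmatrix},
\ee
and we find
\be\label{w2}
\Tr(K^\dagger K-m^2)^2=\sum_{\alpha,\beta}\big[(y_{\alpha\beta}^2x-m^2)^2
+(z^2x-m^2)^2+8y_{\alpha\beta}^2z^2x_Lx_R\big].
\ee
For the second term, note that $G^\dagger G$ is block diagonal and lives on $E_1$
and $E_1^c$. On $E_1$ it equals $\Phi\Phi^\dagger$, while the corresponding diagonal
block of $K^\dagger K$ is
\be\label{w3}
z^2x_R+y_0^2x_L+(y_1^2-y_0^2)\Delta_L\Delta_L^\dagger .
\ee
The contribution of $E_1^c$ follows by parity. Define
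\be
\begin{array}{l}
c_1=z^2+y_0^2,\qquad c_2=z^2+y_1^2,\qquad \nu=16z^2(y_0^2+y_1^2),\\[3pt]
\epsilon^2=(z^2-y_0^2)^2+(z^2-y_1^2)^2,\qquad
\rho=c_1^2+c_2^2+\epsilon^2=4z^4+2y_0^4+2y_1^4 .
\end{array}
\ee
Then $c_2>c_1$, $\nu>0$ and $\epsilon^2>0$. Collecting (\ref{w1})--(\ref{w3}), we
have, up to a constant,
\be\label{pot}
\begin{split}
W={}&\rho\,x^2-4m^2(c_1+c_2)\,x+\nu\,x_Lx_R\\
&+2c_1x\|\Phi\|^2+2(c_2-c_1)\big(|\Phi^\dagger\Delta_L|^2+|\Phi\Delta_R|^2\big)\\
&+\tr(\Phi^\dagger\Phi-m^2)^2+\tr(\Phi_\Gamma^\dagger\Phi_\Gamma-m^2)^2 .
\end{split}
\ee
Every quartic structure of \cite{cgt} occurs, with coefficients now fixed by the
Yukawa couplings. In the notation of (\ref{st}),
$\rho_3/\rho_1=2+\nu/\rho>2$ for all couplings.

The origin of the term $\nu x_Lx_R$ is clearest in the limit $y_0=y_1=z$. The
singular values of (\ref{Kblock}) are then $z|\sqrt{x_L}\pm\sqrt{x_R}|$. The action
favours masses equal to $m$, and both values can equal $m$ only if one doublet
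vanishes. In this limit $\rho_3=6\rho_1$, so the bound and the number sixteen in
result I are both attained.

It remains to normalize the kinetic terms. The traces of squared generators over
$\cH^+$ are as follows.
\be\label{traces}
\begin{array}{l|cccc}
&T_{3L}&T_{3R}&\frac12(B-L)&\mbox{colour}\\ \hline
\mbox{three generations}&6&6&4&6\\
\mbox{new fermions}&2&2&4&0
\end{array}
\ee
By (\ref{sa}) the inverse squared couplings are proportional to the column sums.
Hence
\be\label{gc}
g_L^2=g_R^2=g_{B-L}^2=\tfrac34g_3^2\equiv g^2,\qquad
\frac{f_0}{2\pi^2}=\frac3{16g^2},
\ee
where $g_{B-L}$ multiplies $\frac12(B-L)$. The scalar Lagrangian is
\be\label{kin}
\frac3{16g^2}\Big[2(c_1+c_2)\big(|\nabla_\mu\Delta_L|^2+|\nabla_\mu\Delta_R|^2\big)
+\|\nabla_\mu\Phi\|^2+\|\nabla_\mu\Phi_\Gamma\|^2+W\Big].
\ee

\section{Symmetry Breaking}

By $SU(2)_L\times SU(2)_R$ any $\Phi$ can be brought to the form
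$\diag(\phi_1,\bar\phi_2)$ with $h_1\ge h_2$, where $h_i=|\phi_i|^2$. The singular
values of $\Phi_\Gamma$ are then those of
\be
N_u=\phi_1\Gamma+\phi_2\tilde\Gamma,\qquad N_d=\phi_2\Gamma+\phi_1\tilde\Gamma .
\ee
For real $\phi_i$, $N_u$ is the mass matrix of the up quarks and neutrinos, and
$N_d$ that of the down quarks and charged leptons. In this gauge (\ref{pot}) becomes
\be\label{split}
W=W_0+\nu\,x_Lx_R+2(c_2-c_1)(h_1-h_2)\big(|\chi_L^+|^2+|\chi_R^+|^2\big),
\ee
where
\be\label{W0}
\begin{split}
W_0={}&\rho x^2-4m^2(c_1+c_2)x+2x(c_1h_1+c_2h_2)\\
&+\sum_{i=1,2}(h_i-m^2)^2+\sum_{j=u,d}\tr(N_j^\dagger N_j-m^2)^2 .
\end{split}
\ee

The quartic part of $W$ is positive definite, so a global minimum exists. The
function $W_0$ depends on the doublets only through $x$. The other two terms of
(\ref{split}) are non-negative, and for given $\Phi$ and $x$ they both vanish at
$\Delta_L=0$, $\Delta_R=(0,\sqrt x)^T$. So they vanish at every global minimum. One
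doublet is therefore zero, and by parity we may take it to be $\Delta_L$. If
$h_1>h_2$, then $\chi_R^+=0$ as well. If $h_1=h_2$, then $\Phi$ is a multiple of a
unitary matrix, and a transformation in its $SU(2)$ stabilizer sets $\chi_R^+=0$.
The phase of $\chi_R^0$ is removed by $B-L$. This gives our second result.

\noindent{\bf II.} {\it For all $\Gamma,\tilde\Gamma$ and all $0<y_0<y_1$, $z>0$,
every global minimum is equivalent under gauge transformations and parity to}
\be\label{vac}
\Delta_L=0,\qquad \Delta_R=\begin{pmatrix}0\\b\end{pmatrix},\qquad
\Phi=\begin{pmatrix}\kappa_1&0\\0&\kappa_2\end{pmatrix},\qquad b\ge0 .
\ee
{\it Electric charge is never broken, and parity is broken whenever $b\ne0$.}

We now construct vacua with $b\neq0$ and prescribed fermion masses. Assume
\be\label{cond}
\sigma\equiv\frac{2c_1(c_1+c_2)}{\rho}>1 .
\ee
This holds, for example, if $z=y_0<y_1<\sqrt3\,y_0$. Let $\hat M_u,\hat M_d$ be any
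Hermitian flavour matrices with
\be\label{data}
\tr(\hat M_u^2+\hat M_d^2)=1,\qquad \hat M_u\ne\pm\hat M_d .
\ee
They can encode any quark and Dirac lepton mass ratios and any mixing matrices,
including CP phases. We look for a vacuum (\ref{vac}) with mass matrices
$M_{u,d}=v\hat M_{u,d}$ and with $\kappa_i=vk_i$ real, $k_1^2>k_2^2$. Once the $k_i$
are known, the equations
\be\label{Gam}
k_1\Gamma+k_2\tilde\Gamma=\hat M_u,\qquad k_2\Gamma+k_1\tilde\Gamma=\hat M_d
\ee
determine Hermitian $\Gamma$ and $\tilde\Gamma$.

Introduce complex coordinates $\zeta_1,\zeta_2$ by
$(\phi_1,\phi_2)=\zeta_1(\kappa_1,\kappa_2)+\zeta_2(\kappa_2,\kappa_1)$. Then
\be
N_u=\zeta_1M_u+\zeta_2M_d,\qquad N_d=\zeta_1M_d+\zeta_2M_u .
\ee
The function (\ref{W0}) is a quadratic polynomial in $x$, $h_i$ and
$N_j^\dagger N_j$. Let $\delta$ denote the deviation of these quantities from their
values $b^2$, $\kappa_i^2$ and $M_j^2$ at the proposed vacuum, where $W_0=W_*$.
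Expanding, we have exactly
\be\label{exp}
\begin{split}
W_0-W_*={}&\epsilon^2\delta x^2+\sum_i(c_i\,\delta x+\delta h_i)^2
+\sum_j\|\delta(N_j^\dagger N_j)\|^2+2\ell_0\,\delta x\\
&+2\ell_{11}(|\zeta_1|^2-1)+4\ell_{12}\,{\rm Re}(\bar\zeta_1\zeta_2)
+2\ell_{22}|\zeta_2|^2 .
\end{split}
\ee
With $w_i=c_ib^2+\kappa_i^2-m^2$, the coefficients are
\be\label{ell}
\begin{array}{l}
\ell_0=\rho b^2-2m^2(c_1+c_2)+c_1\kappa_1^2+c_2\kappa_2^2,\\[4pt]
\ell_{11}=w_1\kappa_1^2+w_2\kappa_2^2-m^2v^2+\tr(M_u^4+M_d^4),\\[4pt]
\ell_{12}=(w_1+w_2)\kappa_1\kappa_2-2m^2\tr M_uM_d+\tr(M_u^3M_d+M_d^3M_u),\\[4pt]
\ell_{22}=\ell_{11}+(w_2-w_1)(\kappa_1^2-\kappa_2^2)-\tr(M_u^2-M_d^2)^2 .
\end{array}
\ee
We shall arrange that $\ell_0=\ell_{11}=\ell_{12}=0$ and $\ell_{22}>0$.

The three functions $\ell_0$, $\ell_{11}/v^2$ and $\ell_{12}/v^2$ are polynomials in
$b^2,k_1,k_2,v^2$. At $v=0$ they vanish when
\be\label{zero}
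b^2=\frac{2m^2(c_1+c_2)}\rho,\qquad w_1k_1^2+w_2k_2^2=m^2,\qquad
(w_1+w_2)k_1k_2=\tau m^2,
\ee
where $\tau=2\tr\hat M_u\hat M_d$. By (\ref{cond}), $w_2>w_1=(\sigma-1)m^2>0$ at
this point. By (\ref{data}), $1\pm\tau=\tr(\hat M_u\pm\hat M_d)^2>0$. The ratio
$k=k_2/k_1$ has to be a root of
\be
p(k)=\tau(w_1+w_2k^2)-(w_1+w_2)k .
\ee
Since $p(-1)>0>p(1)$, there is exactly one root in $(-1,1)$. We choose it, and fix
$k_1>0$ by the second equation of (\ref{zero}). If $\tau=0$ then $k=0$. Otherwise
the other root has modulus greater than one and the product of the roots is
$w_1/w_2$. In both cases $k^2<w_1/w_2$. The Jacobian of our three functions with
respect to $(b^2,k_1,k_2)$ at $v=0$ is therefore
\be
2\rho\,(w_1+w_2)(w_1k_1^2-w_2k_2^2)>0 .
\ee
By the implicit function theorem the solution continues analytically to all small
$v^2$. Along it $k_1^2>k_2^2$, and
\be
\ell_{22}=v^2(c_2-c_1)\,b^2(k_1^2-k_2^2)+O(v^4)>0
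\ee
for small $v>0$.

For these couplings, (\ref{split}) and (\ref{exp}) combine into an identity that
holds on every gauge orbit:
\be\label{sos}
\begin{split}
W-W_*={}&\nu\,x_Lx_R+2(c_2-c_1)(h_1-h_2)\big(|\chi_L^+|^2+|\chi_R^+|^2\big)
+2\ell_{22}|\zeta_2|^2\\
&+\epsilon^2\delta x^2+\sum_i(c_i\,\delta x+\delta h_i)^2
+\sum_j\|\delta(N_j^\dagger N_j)\|^2 .
\end{split}
\ee
Each term is non-negative. They all vanish exactly when $x=b^2$, $\zeta_2=0$,
$|\zeta_1|=1$, $\chi^+_L=\chi^+_R=0$ and $x_Lx_R=0$. The phases of $\zeta_1$ and of
the surviving $\chi^0$ are removed by $T_{3L}$ and $B-L$. So the global minima are
the gauge orbit of (\ref{vac}) and its mirror image. These two orbits are distinct,
because $x_L-x_R$ is gauge invariant.

Since $b$ and $\kappa_1$ are non-zero, only $Q$ and colour annihilate the vacuum.
The orbit thus has dimension six in the sixteen-dimensional space of scalar fields.
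Consider the ten real coordinates given by $\Delta_L$, $\chi_R^+$, $\zeta_2$,
${\rm Re}\,\zeta_1$ and ${\rm Re}\,\chi_R^0$. To first order,
\be
\delta x=2b\,\delta({\rm Re}\,\chi_R^0),\qquad
\delta h_1=2\kappa_1^2\,\delta({\rm Re}\,\zeta_1)+2\kappa_1\kappa_2\,{\rm Re}\,\zeta_2 .
\ee
Hence (\ref{sos}) is positive definite to second order in these ten coordinates,
and the minimum is nondegenerate.

The new fermions are all massive. Indeed the determinant of (\ref{block}) is
$\pm(\det K)^2$, which is non-zero by (\ref{Kblock}). Their masses tend to $y_0b$,
$y_1b$ and $zb$ as $v\to0$. From (\ref{kin}) the charged gauge bosons have, to
leading order in $v/m$,
\be\label{mW}
m_W^2=\frac3{32}\,v^2(1+k_1^2+k_2^2),\qquad m_{W_R}^2=\frac3{16}(c_1+c_2)\,b^2 .
\ee
The exact ratio $m_W/m_{W_R}$ is positive, continuous in $v$, and tends to zero with
$v$. So it takes every sufficiently small positive value. We have reached our main
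result.

\noindent{\bf III.} {\it Let $0<y_0<y_1$ and $z>0$ satisfy (\ref{cond}), and let
$\hat M_u,\hat M_d$ satisfy (\ref{data}). For every sufficiently small positive
value of $m_W/m_{W_R}$ there are Hermitian $\Gamma,\tilde\Gamma$ for which the global
minima of the spectral potential form exactly two gauge orbits, exchanged by parity.
They are nondegenerate. In the vacuum (\ref{vac}) the unbroken gauge algebra is that
of $SU(3)\times U(1)_{em}$, the sixteen new fermions are massive, and the three
generations have mass matrices $v\hat M_u$ and $v\hat M_d$ for some $v>0$.}

Let us also identify the light fields. As $v\to0$ the couplings (\ref{Gam})
converge, and the vacuum tends to $\Phi=0$ with $b>0$. There $\Delta_L$ and the
radial mode of $\Delta_R$ are massive. The mass form of $\Phi$ is invariant under
$SU(2)_L\times U(1)_Y$, so it is determined by its restriction to
$(\phi_1,\phi_2)$. It vanishes along $(k_1,k_2)$ and is positive along $(k_2,k_1)$,
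because $\ell_{22}/v^2$ has a positive limit. Exactly one Higgs doublet stays light.
Below the scale $m$ we are left with the Standard Model and three right-handed
neutrinos.

Finally, a small real Majorana mass for $S_{11}$ respects (\ref{ax}) and parity, and
adds to $W$ a trilinear coupling of $\Delta_L$, $\Phi$ and $\Delta_R$, of the kind
present in \cite{cgt}. The quartic part is unchanged and our minima are
nondegenerate. So for a small enough mass the new global minima lie near the old
ones, with a unique minimum in each slice transverse to the orbit. By uniqueness it
is fixed by $U(1)_{em}$, and parity remains broken.

\section{Conclusions and Remarks}

We have obtained the gauge group and Higgs fields of \cite{cgt}, together with
colour and three generations, from a parity symmetric real spectral triple. The
bosonic Lagrangian is the spectral action, with no constants inserted. Spontaneous
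parity breaking at the global minimum follows from fermions placed in all four
sectors of $Z_2\oplus Z_2$. Among triples of doublet type, a stable first stage of
breaking is impossible without the bidoublet sector.

The new fermions also change the gauge coupling relations, an effect used in other
spectral models by Stephan and collaborators \cite{ss,st2}. With hypercharge
$Y=T_{3R}+\frac12(B-L)$, table (\ref{traces}) gives
\be\label{843}
\alpha_Y^{-1}:\alpha_2^{-1}:\alpha_3^{-1}=8:4:3,\qquad \sin^2\theta_W=\frac13 .
\ee
For $f_2/f_0$ and the heavy couplings of order one, all new masses are of the order
of the cutoff. So (\ref{843}) can be tested with Standard Model running alone. At
one loop $\alpha_i^{-1}(\mu)=\alpha_i^{-1}(M_Z)-b_i\,t$, where
$t=\frac1{2\pi}\ln(\mu/M_Z)$ and $(b_Y,b_2,b_3)=(\frac{41}6,-\frac{19}6,-7)$. Taking
$\alpha_Y^{-1}(M_Z)=98.37$ and $\alpha_2^{-1}(M_Z)=29.58$, the first ratio gives
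$t=2.978$, that is $\mu\approx1.2\times10^{10}$ GeV. The second ratio then gives
\be
\alpha_3^{-1}(M_Z)=\tfrac34\big(29.58+\tfrac{19}6t\big)-7t\approx8.41,\qquad
\alpha_3(M_Z)\approx0.119 .
\ee
The measured value is $0.118$. No intermediate scale has been adjusted, in contrast
with \cite{ps2}. We have not included two-loop or threshold corrections, which could
move this number by several per cent or more, so the agreement is only indicative.

Equation (\ref{mW}) fixes the overall size of the fermion masses. If only the top
quark is kept, then $v^2=3m_t^2$, $k_2=0$ and $k_1^2=1/(\sigma-1)$. Eliminating
$\delta x$ from (\ref{sos}) also gives the light Higgs mass. At the cutoff, to
leading order,
\be
m_t^2=\frac{32}9\Big(1-\frac1\sigma\Big)m_W^2,\qquad
m_H^2=\frac{4\,[\kappa_1^4(1-c_1^2/\rho)+3m_t^4]}{\kappa_1^2+3m_t^2}.
\ee
As $y_0,y_1\to z$ these become $m_t=\frac43m_W$ and $m_H^2=5m_t^2$. The latter is
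above the value $4m_t^2$ of the spectral Standard Model, which already leads to too
heavy a Higgs boson \cite{ccm,res}. The present model therefore does not account for
the observed $125$ GeV. Nor does it explain the smallness of $v/m$, which is a tuning
of $\Gamma$ and $\tilde\Gamma$. We have also left out the gravitational terms, which
would not give Newton's constant at so low a cutoff.

We have imposed (\ref{ax}) and unimodularity, but not orientability or Poincar\'e
duality. Orientability fails because $(1,1)$ occurs with both chiralities, and it
also fails for the Standard Model with right-handed neutrinos in KO-dimension six
\cite{st1}. Poincar\'e duality is incompatible with parity, as Girelli \cite{gir}
observed in his setting. For our algebra, $U$ reverses the sign of the intersection
form $\Tr(\gamma\,eJe'J)$. The form therefore vanishes on the three-dimensional
space of parity invariant classes in the four-dimensional
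$K_0(\cA)\otimes{\mathbb R}$, and so it is degenerate for every parity symmetric
triple over $\cA$.

\begin{thebibliography}{99}
\bibitem{cgt} B. Chen, H.-Y. Guo and H.-B. Teng, {\it A gauge field model on
$SU(2)_L\times SU(2)_R\times U(1)_Y\times\pi_4(G_{YM})$}, hep-ph/9408381.
\bibitem{sm} G. Senjanovi\'c and R. N. Mohapatra, Phys. Rev. D12 (1975) 1502.
\bibitem{senj} G. Senjanovi\'c, Nucl. Phys. B153 (1979) 334.
\bibitem{cff} A. H. Chamseddine, G. Felder and J. Fr\"ohlich, Nucl. Phys. B395
(1993) 672, hep-ph/9209224.
\bibitem{oku} Y. Okumura, {\it Left-right symmetric gauge model in a noncommutative
geometry on $M_4\times Z_4$}, hep-th/9703213.
\bibitem{ksmn} G. Konisi, T. Saito, Z. Maki and M. Nakahara, Prog. Theor. Phys. 101
(1999) 1105, hep-th/9812065.
\bibitem{is} B. Iochum and T. Sch\"ucker, Lett. Math. Phys. 32 (1994) 153,
hep-th/9401048.
\bibitem{gir} F. Girelli, {\it Left-right symmetric models in noncommutative
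geometries?}, hep-th/0011123.
\bibitem{ps1} A. H. Chamseddine, A. Connes and W. D. van Suijlekom, JHEP 11 (2013)
132, arXiv:1304.8050.
\bibitem{ps2} A. H. Chamseddine, A. Connes and W. D. van Suijlekom, {\it Grand
unification in the spectral Pati--Salam model}, arXiv:1507.08161.
\bibitem{kar} H. Karimi, {\it Symmetry breaking and proton decay in spectral
Pati--Salam model}, arXiv:1905.04533.
\bibitem{bar} J. W. Barrett, J. Math. Phys. 48 (2007) 012303, hep-th/0608221.
\bibitem{ccm} A. H. Chamseddine, A. Connes and M. Marcolli, Adv. Theor. Math. Phys.
11 (2007) 991, hep-th/0610241.
\bibitem{kra} T. Krajewski, J. Geom. Phys. 28 (1998) 1, hep-th/9701081.
\bibitem{pas} M. Paschke and A. Sitarz, J. Math. Phys. 39 (1998) 6191.
\bibitem{cc} A. H. Chamseddine and A. Connes, Commun. Math. Phys. 186 (1997) 731.
\bibitem{dvs} K. van den Dungen and W. D. van Suijlekom, {\it Particle physics from
almost-commutative spacetimes}, arXiv:1204.0328.
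\bibitem{ss} R. Squellari and C. A. Stephan, {\it Almost-commutative geometries
beyond the Standard Model III: vector doublets}, arXiv:0706.3112.
\bibitem{st2} C. A. Stephan, {\it A dark sector extension of the almost-commutative
Standard Model}, arXiv:1305.2900.
\bibitem{res} A. H. Chamseddine and A. Connes, JHEP 09 (2012) 104.
\bibitem{st1} C. A. Stephan, {\it Almost-commutative geometry, massive neutrinos and
the orientability axiom in KO-dimension 6}, hep-th/0610097.
\end{thebibliography}

\end{document}
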